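\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\title{A short proof of uniform-in-time propagation of chaos\\
for singular $L^k$ interaction kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cazacu, Richard and Toma\v{s}evi\'c recently proved uniform-in-time propagation
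of chaos, with rates, for particles in a contractive Lipschitz force field that
interact through a small kernel $K\in L^k(\R^d)$, $k>d$. We give a short proof
of their theorems, treating the moderately interacting and the non-mollified
systems together. The regularity of the limit equation follows from the
translation invariance of the interaction. Pairs of particles are controlled by
It\^o's formula for a concave power of the semigroup, and the stochastic integral
by a reverse Poincar\'e inequality. No Gaussian heat kernel bound, fractional
function space or partial Girsanov transform is needed. The argument also removes
the $\varepsilon$-loss in the rate, which becomes
$N^{-\min(\alpha,\frac12-\frac{d\alpha}{2})}$ for a mollifier of width
$N^{-\alpha}$.
\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60H10, 60K35, 35Q84.

\section{Introduction}

Weakly interacting diffusions remain close to their mean-field limit on bounded
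time intervals under rather general conditions, see \cite{Szn}. Closeness for all
times requires some contraction in the dynamics, and it is harder to establish
when the interaction is merely integrable. We study this question for the
nonlinear Fokker-Planck equation
\begin{equation}\label{eq:pde}
\partial_tu_t=\Delta u_t+\nabla\cdot\big(u_t(F+K*u_t)\big)\quad\text{on }\R^d,
\end{equation}
where $F$ is Lipschitz and contractive and $K\in L^k(\R^d)$ with $k>d$. It governs
the marginals of the McKean-Vlasov process
\begin{equation}\label{eq:mv}
\dd\bar X_t=-F(\bar X_t)\,\dd t-K*u_t(\bar X_t)\,\dd t+\sqrt2\,\dd W_t,
\qquad u_t=\cL(\bar X_t).
\end{equation}
The particle systems that approximate \eqref{eq:mv} have the form
\begin{equation}\label{eq:ps}
\dd X^i_t=-F(X^i_t)\,\dd t-B^i_t\,\dd t+\sqrt2\,\dd W^i_t,\qquad
B^i_t=\frac1N\sum_{j=1}^NH(X^i_t-X^j_t),\qquad 1\le i\le N.
\end{equation}
Given a mollifier $V^N=N^{d\alpha}V(N^\alpha\cdot)$, the choice $H=K*V^N$ is the
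moderately interacting system, and $H=K$ is the non-mollified one.

When $\|K\|_{L^k}$ is small, Cazacu, Richard and Toma\v{s}evi\'c \cite{CRT} bound
two errors uniformly in time: the Wasserstein distance between the law of the
particles and $u_t^{\otimes N}$, and the $L^{k^*}$ distance between the mollified
empirical measure and $u_t$. Apart from an initial error that decays
exponentially, their bounds are of order
\begin{itemize}
\item[(a)] $N^{-\min(\alpha,\frac12-\frac{d\alpha}2-\varepsilon)}$ for $H=K*V^N$
(\cite[Theorem 2.8]{CRT});
\item[(b)] the same quantity plus $\|K-K*V^N\|_{L^k}$ for $H=K$ and $k>d\vee2$
(\cite[Theorem 2.11]{CRT}).
\end{itemize}
Our purpose is to give a simpler proof of both results. It covers all their cases,
and it gives $\varepsilon=0$ together with an explicit rate of exponential decay.

\medskip
We now place the argument in the literature. First, moderate interaction goes back
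to Oelschl\"ager \cite{Oel}. The mild formulation of the mollified empirical
measure, which we use as \cite{CRT} does, comes from the semigroup approach of
Flandoli, Leimbach and Olivera \cite{FLO}. It was made quantitative for singular
kernels by Olivera, Richard and Toma\v{s}evi\'c \cite{ORT}.

Second, for non-mollified $L^k$ kernels on bounded time intervals, chaos was
propagated by Toma\v{s}evi\'c \cite{Tom} and by Hao, R\"ockner and Zhang
\cite{HRZ}, using partial Girsanov transforms. Hao, Zhang and Zhao \cite{HZZ}
recently obtained a relative entropy of order $1/N$ per particle on such
intervals. We make no claim that the rate in (b) is sharp.

Third, uniform-in-time estimates are known for regular kernels, see for instance
\cite{Mal,DEGZ,LF}, and for singular kernels with additional structure, see for
instance \cite{GLM}. For general $L^k$ kernels on $\R^d$, the proof in \cite{CRT}
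is the only earlier one that we know.

Lastly, Huang, Ren and Wang \cite{HRW} proved the well-posedness of
\eqref{eq:mv}, and its stability from $\W_1$ to a localised dual Lebesgue norm.
Huang and Wang \cite{HW} deduced ergodicity for small interactions. Our regularity
proof is a stability estimate of their type, applied to a solution and its
translate.

\paragraph{Organisation of the paper.}
Section~\ref{sec:main} contains the statements and compares our proof with that of
\cite{CRT}. Section~\ref{sec:pde} treats the limit equation, and
Section~\ref{sec:mild} compares it with the particles. Section~\ref{sec:sto}
estimates the resulting error terms, and Section~\ref{sec:proof} concludes.

\section{Main results}\label{sec:main}

\subsection{Notations and definitions}

We write $\|\cdot\|_m$ for the norm of $L^m(\R^d)$ and $\W_1$ for the
$1$-Wasserstein distance. The distance $\W_2^N$ is the $2$-Wasserstein distance on
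$(\R^d)^N$ for the metric $(\frac1N\sum_i|x_i-y_i|^2)^{1/2}$. The symbol $*$
denotes convolution in space, and
$\chi\star\phi(t)=\int_0^t\chi(t-s)\phi(s)\,\dd s$ denotes convolution in time.

\begin{assumption}\label{ass:coef}
The field $F$ is $L$-Lipschitz and
$(F(x)-F(y))\cdot(x-y)\ge\lambda|x-y|^2$ for some $\lambda>0$. The kernel $K$
belongs to $L^k(\R^d;\R^d)$ with $k\in(d,\infty]$. The function $V$ is a smooth,
compactly supported probability density, and $0<\alpha<1/(d\vee2)$.
\end{assumption}

\begin{assumption}\label{ass:init}
The laws $u_0$ and $\cL(X_0)$, where $X=(X^1,\dots,X^N)$, have finite second
moments. If $k>2$, there is $q>d(1-\frac2k)$ such that
$Q:=\sup_N\frac1N\sum_i\E|X_0^i|^q<\infty$.
\end{assumption}

These hold under the assumptions of \cite{CRT}, where
$q=2\vee(d+1)(1-\frac2k)$. We fix a Borel version of $K$ with $K(0)=0$, bounded
everywhere by $\|K\|_\infty$ if $k=\infty$. Throughout,
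\begin{gather*}
p=k^*=\frac{k}{k-1}\in[1,\infty),\qquad \beta=\frac12+\frac d{2k}<1,\qquad
w(t)=(1\wedge t)^{-\beta},\qquad c=\frac\lambda4,\\
h=N^{-\alpha}\le1,\qquad \eta=(Nh^d)^{-1/2}=N^{-\frac12+\frac{d\alpha}2}\le1,
\qquad u^N_t=\frac1N\sum_{i=1}^NV^N(\cdot-X^i_t).
\end{gather*}

As in \cite{CRT}, a solution of \eqref{eq:mv} is required to have marginal
densities with
\begin{equation}\label{eq:class}
\sup_{0<t\le T}t^{\frac d{2k}}\|u_t\|_p<\infty\quad\text{for all }T>0.
\end{equation}
Such a solution exists for every $u_0$ by \cite[Theorem 2.1]{HRW}. We use
\eqref{eq:class} only to know that $t\mapsto\|u_t\|_p$ is finite and locally
integrable.

A solution of \eqref{eq:ps} is any continuous adapted solution, on a filtered space
$(\Omega,(\cF_t),\PP)$ with independent $(\cF_t)$-Brownian motions $W^i$, such that
$\int_0^T|B_t^i|^2\dd t<\infty$ a.s.\ for all $i$ and $T$. The last condition is
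automatic for $H=K*V^N$. For $H=K$ and $k>d\vee2$, it holds for the solution
considered in \cite[Section 7]{CRT}, whose law on $[0,T]$ is absolutely continuous
with respect to that of non-interacting particles.

\subsection{Uniform-in-time propagation of chaos}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass:coef} and~\ref{ass:init} hold, and consider
\eqref{eq:ps} in one of the cases
\begin{itemize}
\item[\textup{(a)}] $H=K*V^N$, with $\varrho_N=h+\eta$;
\item[\textup{(b)}] $H=K$ and $k>d\vee2$, with
$\varrho_N=h+\eta+\|K-K*V^N\|_k$.
\end{itemize}
There is $\delta=\delta(d,k,F)\in(0,1)$ such that, if $\|K\|_k\le\delta$, then for
all $t>0$ and $N\ge1$,
\begin{align*}
\W_2^N\big(\cL(X_t),u_t^{\otimes N}\big)
&\le C\Big(e^{-ct}\,\W_2^N\big(\cL(X_0),u_0^{\otimes N}\big)+\varrho_N\Big),\\
\big\|\|u_t^N-u_t\|_{k^*}\big\|_{L^2(\PP)}
&\le C(1\wedge t)^{-\frac12-\frac d{2k}}
\Big(e^{-ct}\,\W_2^N\big(\cL(X_0),u_0^{\otimes N}\big)+\varrho_N\Big).
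\end{align*}
The constant $C$ depends only on $d,k,F,\alpha,V$, on $\int|x|^2u_0(\dd x)$ and,
if $k>2$, on $q$ and $Q$.
\end{theorem}

Since $h+\eta\le2N^{-\min(\alpha,\frac12-\frac{d\alpha}2)}$, this contains
Theorems 2.8 and 2.11 of \cite{CRT}. We prove it in the following form, which also
contains their Corollary 2.13.

\begin{proposition}\label{prop:coupled}
In the setting of Theorem~\ref{thm:main}, let $(\bar X^1_0,\dots,\bar X_0^N)$ be
$\cF_0$-measurable with law $u_0^{\otimes N}$, and let $\bar X^i$ be the copy of
\eqref{eq:mv} started at $\bar X^i_0$ and driven by $W^i$. Set
$D_t=(\frac1N\sum_i\E|X^i_t-\bar X^i_t|^2)^{1/2}$. Then, for all $t>0$,
\[
D_t\le C(e^{-ct}D_0+\varrho_N),\qquad
\big\|\|u_t^N-u_t\|_p\big\|_{L^2(\PP)}\le Cw(t)(e^{-ct}D_0+\varrho_N).
\]
\end{proposition}

From now on $\|K\|_k\le\delta$. The constant $C$ may change from line to line and
has the dependence stated in the theorem. The constants $C_0,C_1,C_2$ depend only
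on $d,k,F$, and so do the three smallness conditions that we shall place on
$\delta$.

\subsection{Scheme of the proof}

We keep the frame of \cite{CRT}: a mild formulation controls $u^N_t-u_t$, and a
synchronous coupling transfers this control to the particles. The estimates that
make up most of that paper are replaced as follows.
\begin{enumerate}
\item \emph{Regularity of $u$.} A translate of $u$ solves \eqref{eq:pde} with the
same $K$ and a translated $F$. Comparing the two solutions bounds the difference
quotients of $u_t$ in $L^p$ (Proposition~\ref{prop:reg}). This replaces the H\"older
bounds on the heat kernel, the fractional Sobolev bootstrap and the Kato-Ponce
inequality of \cite[Section 3]{CRT}.
\item \emph{Pairs and moments.} When It\^o's formula is applied to a concave power
of the two-particle semigroup, the second-order term absorbs the drift
(Proposition~\ref{prop:pair}). This one estimate replaces the Bessel-space
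stochastic integrals and the partial Girsanov transforms of
\cite[Lemmas 5.1 and 5.2, Section 7, Appendix C]{CRT}.
\item \emph{Stochastic integral.} For every $k$, the square function is bounded
pointwise by the semigroup applied to $u^N$ (Proposition~\ref{prop:sto}). This is
where $\varepsilon$ disappears.
\item \emph{Long times.} The gradient of the confined semigroup is integrable on
$(0,\infty)$. One Volterra inequality (Lemma~\ref{lem:volterra}) thus closes the
estimate for all times at once, with no iteration of the Wasserstein bound.
\end{enumerate}

\section{Regularity of the nonlinear Fokker-Planck equation}\label{sec:pde}

\subsection{Preliminaries on the confined semigroup}

Let $Z^x$ solve $\dd Z_t=-F(Z_t)\,\dd t+\sqrt2\,\dd W_t$ with $Z_0=x$. Set
$P_tf(x)=\E f(Z_t^x)$ and denote the adjoint by $P_t^*$. For $f\in C_b(\R^d)$, the
function $P_tf(x)$ is continuous on $[0,\infty)\times\R^d$. For $t>0$ it is of
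class $C^{1,2}$ and solves $\partial_tP_tf=(\Delta-F\cdot\nabla)P_tf$, see
\cite[Chapter 2]{LB}. It\^o's formula and the contractivity of $F$ give, for $q>0$,
\begin{equation}\label{eq:oumom}
\sup_{t\ge0}\E(1+|Z_t^x|)^q\le C(1+|x|)^q.
\end{equation}
The next bounds are classical, see for instance \cite{BGL}. We include their short
proofs.

\begin{lemma}\label{lem:sg}
For $f\in C_c^\infty(\R^d)$, $t>0$ and $m\in[1,\infty]$, with constants depending
only on $d,k,F$,
\begin{gather}
|\nabla P_tf|^2\le C(1\wedge t)^{-1}e^{-\lambda t}\,
P_{t/2}\big[(P_{t/2}f)^2\big],\label{eq:rp}\\
\|P_tf\|_m\le e^{dLt}\|f\|_m,\qquad
\|P_tf\|_\infty\le C(1\wedge t)^{-\frac d{2m}}\|f\|_m,\label{eq:ultra}\\
\|\nabla P_tf\|_\infty\le\kappa(t)\|f\|_k,\qquad\text{where }
\kappa(t):=C_0\,w(t)e^{-2ct}.\label{eq:grad}
\end{gather}
\end{lemma}

\begin{proof}
For solutions driven by the same noise,
$e^{-Lt}|x-y|\le|Z_t^x-Z_t^y|\le e^{-\lambda t}|x-y|$. The upper bound gives
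$|\nabla P_sg|\le e^{-\lambda s}P_s|\nabla g|$ for $g\in C_b^1$. By It\^o's isometry
and Jensen's inequality,
\[
P_t(g^2)-(P_tg)^2=2\int_0^tP_s|\nabla P_{t-s}g|^2\,\dd s
\ge2\int_0^te^{2\lambda s}\,\dd s\;|\nabla P_tg|^2 .
\]
Using this reverse Poincar\'e inequality at time $t/2$ with $g=P_{t/2}f$ proves
\eqref{eq:rp}.

The lower bound says that the inverse of $x\mapsto Z^x_t$ is $e^{Lt}$-Lipschitz,
so $\|P_tf\|_1\le e^{dLt}\|f\|_1$. Every Lipschitz function $g$ satisfies
$\|g\|_\infty^{d+1}\le C\|\nabla g\|_\infty^d\|g\|_1$, since $|g|\ge|g(x)|/2$ on
the ball of centre $x$ and radius $|g(x)|/(2\|\nabla g\|_\infty)$. Take $g=P_tf$
and use \eqref{eq:rp}. The finite number
$A=\sup_{t\le1}t^{d/2}\|P_tf\|_\infty$ then satisfies $A^{d+1}\le CA^d\|f\|_1$.
As $\|P_tf\|_\infty$ is nonincreasing in $t$, this proves \eqref{eq:ultra} for
$m=1$. In particular $Z_t^x$ has a density bounded by $C(1\wedge t)^{-d/2}$. The
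other values of $m$ follow from $|P_tf|^m\le P_t|f|^m$, the case $m=\infty$ being
trivial. Finally, \eqref{eq:rp} and \eqref{eq:ultra} with $m=k$ give
\eqref{eq:grad}.
\end{proof}

We call $\chi:(0,\infty)\to[0,\infty)$ \emph{admissible} if $e^{ct}\chi(t)$ is
nonincreasing and integrable, and we then set
$[\chi]=\frac4{1-\beta}\int_0^\infty e^{ct}\chi(t)\,\dd t$. The function $\kappa$
is admissible. Our first condition on $\delta$ is
\begin{equation}\label{eq:small}
2\delta[\kappa]\le\tfrac14 .
\end{equation}

\begin{lemma}\label{lem:volterra}
Let $\chi$ be admissible and $\Lambda(t)=(ae^{-ct}+a')w(t)$ with $a,a'\ge0$. Then
$\chi\star\Lambda\le[\chi]\Lambda$. If moreover $[\chi]\le\frac12$, and if
$\phi\ge0$ is integrable on $(0,T]$ and satisfies $\phi\le\Lambda+\chi\star\phi$
there, then $\phi\le2\Lambda$ on $(0,T]$.
\end{lemma}

\begin{proof}
Let $\xi\ge0$ be nonincreasing, with integral $I$. We have $s\xi(s)\le I$,
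$\int_0^sw\le sw(s)/(1-\beta)$ and $w(t/2)\le2w(t)$. Splitting the integral at
$t/2$ gives
\[
\xi\star w(t)\le\xi(t/2)\int_0^{t/2}w(s)\,\dd s+w(t/2)I\le\frac{4I}{1-\beta}\,w(t).
\]
The choices $\xi=\chi$ and $\xi(t)=e^{ct}\chi(t)$ prove the first claim. Iterating
the inequality for $\phi$ yields $\phi\le2\Lambda+\chi^{\star n}\star\phi$, and the
last term tends to $0$ in $L^1(0,T)$. So $\phi\le2\Lambda$ almost everywhere, and
then $\phi\le\Lambda+2\chi\star\Lambda\le2\Lambda$ everywhere.
\end{proof}

Both mild formulations below come from one identity. Let
$\dd Y_t=-F(Y_t)\,\dd t-B_t\,\dd t+\sqrt2\,\dd W_t$, let $z\in\R^d$ and let
$f\in C_c^\infty$. It\^o's formula for $s\mapsto P_{t-s}f(Y_s+z)$ reads
\begin{equation}\label{eq:ito}
f(Y_t+z)=P_tf(Y_0+z)+\int_0^t\nabla P_{t-s}f(Y_s+z)\cdot
\Big(\big[F(Y_s+z)-F(Y_s)-B_s\big]\dd s+\sqrt2\,\dd W_s\Big).
\end{equation}
We compute $L^p$ norms by duality against a fixed countable family of
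$f\in C_c^\infty$ with $\|f\|_k\le1$.

\subsection{Lipschitz bound on $K*u$}

Write $b_t=K*u_t$. Since $u_t$ is a probability density, $\|b_t\|_k\le\delta$.

\begin{proposition}\label{prop:reg}
For all $t>0$ and $z\in\R^d$,
\[
\|u_t\|_p\le Cw(t),\qquad\|u_t(\cdot-z)-u_t\|_p\le C_1|z|\,w(t).
\]
Consequently $b_t$ is bounded by $Cw(t)$ and is $C_1\delta w(t)$-Lipschitz.
\end{proposition}

\begin{proof}
Let $u^z_t=u_t(\cdot-z)$ be the law of $\bar X_t+z$. The key observation is that
$b_s(\bar X_s)=K*u^z_s(\bar X_s+z)$. Taking expectations in \eqref{eq:ito}
therefore gives
\begin{equation}\label{eq:mild}
\langle u_t^z,f\rangle=\langle u_0^z,P_tf\rangle+\int_0^t
\big\langle u_s^z,\nabla P_{t-s}f\cdot\big(F-F(\cdot-z)-K*u^z_s\big)\big\rangle\,\dd s.
\end{equation}
For $z=0$, Lemma~\ref{lem:sg} and $\|b_s\|_\infty\le\delta\|u_s\|_p$ yield
$\|u_\cdot\|_p\le Cw+\delta\kappa\star\|u_\cdot\|_p$. The first bound follows from
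Lemma~\ref{lem:volterra}.

Now let $\phi(t)=\|u_t^z-u_t\|_p$. For a bounded vector field $G$,
\[
|\langle u^z_s,G\cdot K*u^z_s\rangle-\langle u_s,G\cdot K*u_s\rangle|
\le\|G\|_\infty\big(\|K*(u_s^z-u_s)\|_\infty+\phi(s)\|b_s\|_k\big)
\le2\delta\|G\|_\infty\phi(s).
\]
Subtract from \eqref{eq:mild} the same identity for $z=0$. By \eqref{eq:grad},
\[
\phi(t)\le\kappa(t)|z|+L|z|\int_0^\infty\kappa(s)\,\dd s+2\delta\,\kappa\star\phi(t).
\]
Lemma~\ref{lem:volterra} gives the second bound, with $C_1=2(C_0+L\int\kappa)$.
The bounds on $b_t$ follow from H\"older's inequality.
\end{proof}

In particular, the equation with drift $-F-b_t$ has a unique solution for each
starting point and each path of the noise. Hence the processes $\bar X^i$ of
Proposition~\ref{prop:coupled} are well defined and independent, with marginals
$u_t$.

\section{Comparison of the microscopic and macroscopic mild formulations}
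\label{sec:mild}

Set
\[
\cE_t=\|u_t^N-u_t\|_p,\qquad
R^i_t=\frac1N\sum_{j=1}^N(H-K*V^N)(X^i_t-X^j_t),\qquad
R_t=\frac1N\sum_{i=1}^N|R_t^i|.
\]
The remainders $R^i$ vanish in case (a). Since $B^i_t=K*u^N_t(X_t^i)+R_t^i$,
\begin{equation}\label{eq:drift}
|B^i_t-b_t(X^i_t)|\le\delta\cE_t+|R_t^i|.
\end{equation}
For $a\in\R^d$, put $V_a=V^N(\cdot-a)$ and $\sigma_r(a)=-P_r^*\nabla V_a$, so that
\begin{equation}\label{eq:sigma}
\langle\sigma_r(a),f\rangle=-\langle\nabla V_a,P_rf\rangle
=\langle V_a,\nabla P_rf\rangle .
\end{equation}
By \eqref{eq:ultra}, we may define the $L^2(\R^d)$-valued It\^o integral
\[
M_t=\frac{\sqrt2}N\sum_{i=1}^N\int_0^t\sigma_{t-s}(X_s^i)\cdot\dd W_s^i .
\]

\begin{proposition}\label{prop:mild}
For every $t>0$, almost surely,
\[
\cE_t\le\kappa(t)\W_1(u_0^N,u_0)+Ch\,w(t)+\kappa\star(2\delta\cE+R)(t)+\|M_t\|_p .
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:ito} to $X^i$, integrate against $V^N(z)\,\dd z$ and average over
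$i$. Subtracting \eqref{eq:mild} with $z=0$, we get
\begin{align*}
\langle u_t^N-u_t,f\rangle={}&\langle u_0^N-u_0,P_tf\rangle+\langle M_t,f\rangle
-\int_0^t\langle u^N_s-u_s,b_s\cdot\nabla P_{t-s}f\rangle\,\dd s\\
&+\int_0^t\frac1N\sum_{i=1}^N\int V^N(z)\,
\nabla P_{t-s}f(X_s^i+z)\cdot\Gamma_s^i(z)\,\dd z\,\dd s,
\end{align*}
where $\Gamma^i_s(z)=F(X^i_s+z)-F(X^i_s)+b_s(X^i_s+z)-B^i_s$. Let $\|f\|_k\le1$ and
use \eqref{eq:grad}. The first term is at most $\kappa(t)\W_1(u_0^N,u_0)$. The third
is at most $\delta\kappa\star\cE(t)$, because $\|b_s\|_k\le\delta$. For the last,
Proposition~\ref{prop:reg} and \eqref{eq:drift} give
\[
|\Gamma^i_s(z)|\le Cw(s)|z|+\delta\cE_s+|R^i_s|.
\]
We conclude with $\int|z|V^N(z)\,\dd z\le Ch$ and $\kappa\star w\le Cw$.
\end{proof}

\section{Control of pairs of particles, moments and the stochastic integral}
\label{sec:sto}

We begin with an estimate on pairs of particles. The concave power in its proof
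plays the role that powers of the semigroup play in Wang's Harnack inequality
\cite{Wang}. We shall use that $\|H\|_k\le\delta$ in both cases, and that
\begin{equation}\label{eq:diag}
|K*V^N(0)|\le\|V^N\|_p=Ch^{-d/k}.
\end{equation}
For $k>2$, this implies $|H(0)|^2/N\le C\eta^2\le C$.

\begin{proposition}\label{prop:pair}
Let $k>d\vee2$. For $i\ne j$, $0\le s<t$ and any Borel function $g\in L^k(\R^d)$,
\[
\E\big[|g(X^i_t-X_t^j)|^2\,\big|\,\cF_s\big]\le Cw(t-s)\|g\|_k^2 .
\]
\end{proposition}

\begin{proof}
By the tower property we may assume $t-s\le1$. Conditionally on an event of
$\cF_s$, the process $X_{s+\cdot}$ again solves \eqref{eq:ps}. So it is enough to
bound the plain expectation for $s=0$ and $t\le1$, with a constant that does not
depend on the initial law. If $k=\infty$, the drifts $B^i$ are bounded. Then
$X_t^i-X_t^j$ has a density by Girsanov's theorem, and the claim is immediate.

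Let $k<\infty$ and $\theta=2/k\in(0,1)$. For $n\ge1$, set
\[
\tau=\inf\Big\{t:\sum_l\int_0^t|B^l_s|^2\dd s\ge n\Big\},\qquad
\phi(t)=\max_l\E\big[|B^l_t|^2;\,t<\tau\big].
\]
The function $\phi$ is integrable. Take $g\in C_c(\R^d)$, $\epsilon>0$ and an
independent copy $\tilde Z$ of $Z$, and let
\[
\Phi_r(x,x')=\epsilon+\E|g(Z^x_r-\tilde Z^{x'}_r)|^k .
\]
This bounded positive function solves the Kolmogorov equation of two
non-interacting particles. By \eqref{eq:ultra} with $m=1$, and since $d/k<\beta$,
\begin{equation}\label{eq:Phi}
\Phi_r^\theta\le\epsilon^\theta+C(1\wedge r)^{-d/k}\|g\|_k^2
\le\epsilon^\theta+Cw(r)\|g\|_k^2 .
\end{equation}
Write $\mathbf B=(B^i,B^j)$. By It\^o's formula, the drift of
$s\mapsto\Phi^\theta_{t-s}(X^i_s,X^j_s)$ on $[0,t)$ is
\[
\theta\Phi^\theta\big(-\mathbf B\cdot\nabla\log\Phi-(1-\theta)|\nabla\log\Phi|^2\big)
\le\frac{\theta}{4(1-\theta)}\,\Phi^\theta|\mathbf B|^2 .
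\]
Subtracting the time integral of the right-hand side thus leaves a local
supermartingale. Once stopped at $\tau$, it is bounded and continuous on $[0,t]$.
We take expectations, use \eqref{eq:Phi} and let $\epsilon\to0$. Since
$w\le C\kappa$ on $(0,1]$, we obtain
\begin{equation}\label{eq:stopped}
\E\big[|g(X_t^i-X^j_t)|^2;\,t<\tau\big]
\le C_2\|g\|_k^2\,\big(w+\kappa\star\phi\big)(t),\qquad 0<t\le1 .
\end{equation}
When $\kappa\star\phi(t)$ is finite, this says that the law of $X_t^i-X_t^j$ on
$\{t<\tau\}$ has a density in the dual of $L^{k/2}$. So \eqref{eq:stopped} extends
to all Borel $g\in L^k$.

Now take $g=|H|$. Jensen's inequality
$|B^i_t|^2\le\frac1N\sum_j|H(X^i_t-X^j_t)|^2$ and the bound on $H(0)$ give
\[
\phi\le C+C_2\delta^2(w+\kappa\star\phi)\quad\text{on }(0,1].
\]
Our second condition on $\delta$ is $C_2\delta^2[\kappa]\le\frac12$.
Lemma~\ref{lem:volterra} then yields $\phi\le Cw$, uniformly in $n$. We insert this
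in \eqref{eq:stopped} and let $n\to\infty$.
\end{proof}

\begin{corollary}\label{cor:mom}
For all $t>0$ and all $i$, $\|R^i_t\|_{L^2(\PP)}\le C\varrho_Nw(t)$. If $k>2$, then
$\frac1N\sum_i\E|X^i_t|^q\le C$.
\end{corollary}

\begin{proof}
The first claim only concerns case (b). We use Proposition~\ref{prop:pair} with
$g=|K-K*V^N|$ for the terms $j\neq i$. The term $j=i$ is at most
$CN^{-1}h^{-d/k}\le C\eta$ by \eqref{eq:diag}.

Let $k>2$. Proposition~\ref{prop:pair} with $g=|H|$ gives
$\E[|B^i_r|\,|\,\cF_s]\le Cw(r-s)$ for $s<r$. Let $Z^i$ be the non-interacting
particle with the same starting point and noise as $X^i$. By contractivity,
\[
|X_t^i-Z_t^i|\le A:=\int_0^te^{-\lambda(t-r)}|B_r^i|\,\dd r .
\]
Following Khasminskii \cite{Kha}, write $A^n$ as $n!$ times an integral over
ordered times, and condition successively from the last time to the first. This
gives
\[
\E A^n\le n!\Big(\sup_{s\le t}\int_s^te^{-\lambda(t-r)}Cw(r-s)\,\dd r\Big)^n
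\le n!\,C^n .
\]
Take an integer $n\ge q$ and use \eqref{eq:oumom}.
\end{proof}

It remains to bound $M_t$. Define
\[
\psi(t)=\|\cE_t\|_{L^2(\PP)},\qquad
\zeta(t)=h^d\big(h^2\vee(1\wedge t)\big)^{-1-\frac d2}e^{-\lambda t}.
\]
The function $\zeta$ is admissible, and integrating separately over $(0,h^2)$,
$(h^2,1)$ and $(1,\infty)$ shows that $[\zeta]\le C$, uniformly in $N$. Two ideas in
the next proof come from \cite[Proposition 5.4]{CRT}: the polynomial weight when
$k>2$, and bounding the square function by $u^N$ itself, which is done there when
$k\le2$.

\begin{proposition}\label{prop:sto}
For all $t>0$, $\E\|M_t\|_p^2\le C\eta^2\,(w+\zeta\star\psi)(t)$.
\end{proposition}

\begin{proof}
We claim that, for all $r>0$ and $a\in\R^d$,
\begin{equation}\label{eq:square}
|\sigma_r(a)|^2\le Ch^{-d}\zeta(r)\,P_r^*V_a\quad\text{almost everywhere.}
\end{equation}
Let $f\in C_c^\infty$ be a probability density. Since $V\ge0$, Taylor's formula
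gives Glaeser's inequality $|\nabla V|^2\le2\|\nabla^2V\|_\infty V$, and hence
$|\nabla V_a|^2\le Ch^{-d-2}V_a$. For $r\le h^2$, the first expression in
\eqref{eq:sigma} and the Cauchy-Schwarz inequality yield
\[
|\langle\sigma_r(a),f\rangle|^2\le\|P_rf\|_1\,\langle|\nabla V_a|^2,P_rf\rangle
\le Ch^{-d-2}\langle V_a,P_rf\rangle .
\]
For $r>h^2$, we use the second expression. By \eqref{eq:ultra},
$(P_{r/2}f)^2\le C(1\wedge r)^{-d/2}P_{r/2}f$, so \eqref{eq:rp} yields
\[
|\langle\sigma_r(a),f\rangle|^2\le\langle V_a,|\nabla P_rf|^2\rangle
\le C(1\wedge r)^{-1-\frac d2}e^{-\lambda r}\langle V_a,P_rf\rangle .
\]
Letting $f$ concentrate at a common Lebesgue point of $\sigma_r(a)$ and $P_r^*V_a$
proves \eqref{eq:square}. Since $\frac1N\sum_iV_{X_s^i}=u^N_s$, the square function
of $M_t$ satisfies
\begin{equation}\label{eq:S}
S_t:=\frac2{N^2}\sum_{i=1}^N\int_0^t|\sigma_{t-s}(X^i_s)|^2\,\dd s
\le C\eta^2\int_0^t\zeta(t-s)\,P^*_{t-s}u^N_s\,\dd s .
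\end{equation}

\emph{Case $k>2$.} Here $p<2$ and $\frac1p-\frac12=\frac12-\frac1k$. As
$q>d(1-\frac2k)$, H\"older's inequality gives
$\|M_t\|_p^2\le C\int(1+|y|)^q|M_t(y)|^2\dd y$. By It\^o's isometry, \eqref{eq:S},
\eqref{eq:oumom} and Corollary~\ref{cor:mom},
\[
\E\|M_t\|_p^2\le C\eta^2\int_0^t\zeta(t-s)\,
\E\big\langle u^N_s,P_{t-s}(1+|\cdot|)^q\big\rangle\,\dd s\le C\eta^2 .
\]

\emph{Case $k\le2$.} This occurs only for $d=1$, and then $2\le p<\infty$. The
Burkholder-Davis-Gundy inequality for $L^p$-valued stochastic integrals \cite{NVW}
states that $\E\|M_t\|_p^2\le C\,\E\|S_t^{1/2}\|_p^2=C\,\E\|S_t\|_{p/2}$. By duality,
\eqref{eq:ultra} bounds $\|P_r^*u_s^N\|_p$ by $C\|u^N_s\|_p$ if $r\le1$, and by $C$
if $r\ge1$. Since $P_r^*u_s^N$ is a probability density,
\[
\|P_r^*u^N_s\|_{p/2}\le1+\|P_r^*u^N_s\|_p\le C(1+\|u_s^N\|_p)\le C(w(s)+\cE_s),
\]
where the last step uses Proposition~\ref{prop:reg}. We conclude from \eqref{eq:S},
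Minkowski's inequality and $\zeta\star w\le Cw$.
\end{proof}

\section{Propagation of chaos: proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:coupled}]
\textbf{Step 1: the initial error.} We argue as in \cite[Lemma B.1]{CRT}. Let
$\bar\mu=\frac1N\sum_i\delta_{\bar X_0^i}$. The triangle inequality gives
\[
\W_1(u_0^N,u_0)\le Ch+\frac1N\sum_i|X_0^i-\bar X_0^i|+\W_1(\bar\mu,u_0).
\]
For $\ell\in(\frac32,2)$, the theorem of Fournier and Guillin
\cite[Theorem 1]{FG} states that
\[
\E\W_1(\bar\mu,u_0)\le C\big(N^{-1/(d\vee2)}\log(1+N)+N^{-1+1/\ell}\big),
\]
where $C$ depends on $d$, $\ell$ and the $\ell$-th moment of $u_0$. Since
$\alpha<1/(d\vee2)$, the right-hand side is at most $Ch$ for $\ell$ close to $2$.
Moving one point $\bar X_0^i$ by $v$ changes $\W_1(\bar\mu,u_0)$ by at most $|v|/N$.
By the Efron-Stein inequality \cite[Theorem 3.1]{BLM}, its variance is therefore at
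most $N^{-1}\int|x|^2u_0(\dd x)\le Ch^2$. Hence
\begin{equation}\label{eq:init}
\|\W_1(u_0^N,u_0)\|_{L^2(\PP)}\le D_0+Ch .
\end{equation}

\textbf{Step 2: the density.} Let $\epsilon=1/(4[\zeta])$, so that
$1/\epsilon\le C$. Proposition~\ref{prop:sto} and Young's inequality give
\[
\big\|\|M_t\|_p\big\|_{L^2(\PP)}
\le C\eta\,w(t)+C\eta^2/\epsilon+\epsilon\,\zeta\star\psi(t)
\le C\eta\,w(t)+\epsilon\,\zeta\star\psi(t).
\]
Take $L^2(\PP)$ norms in Proposition~\ref{prop:mild}. With \eqref{eq:init} and
Corollary~\ref{cor:mom}, we obtain
\[
\psi(t)\le C(e^{-ct}D_0+\varrho_N)\,w(t)+(2\delta\kappa+\epsilon\zeta)\star\psi(t),
\qquad t>0 .
\]
By \eqref{eq:small}, $[2\delta\kappa+\epsilon\zeta]\le\frac12$. Moreover $\psi$ is
locally integrable, because $\psi(t)\le\|V^N\|_p+\|u_t\|_p$.
Lemma~\ref{lem:volterra} yields
\begin{equation}\label{eq:psi}
\psi(t)\le C(e^{-ct}D_0+\varrho_N)\,w(t),
\end{equation}
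which is the second estimate of the proposition.

\textbf{Step 3: the coupling.} The noise cancels in $\xi^i=X^i-\bar X^i$. By
contractivity, Proposition~\ref{prop:reg} and \eqref{eq:drift}, for almost every $t$,
\[
\frac{\dd}{\dd t}|\xi_t^i|\le\big(-\lambda+C_1\delta w(t)\big)|\xi_t^i|
+\delta\cE_t+|R^i_t| .
\]
Our last condition on $\delta$ is $C_1\delta\le\lambda/2$. Since
$\int_s^tw\le t-s+\frac1{1-\beta}$, Gr\"onwall's lemma gives
\[
|\xi^i_t|\le Ce^{-2ct}|\xi_0^i|+C\int_0^te^{-2c(t-s)}\big(\cE_s+|R^i_s|\big)\,\dd s .
\]
Take the $L^2$ norm with respect to $\PP$ and the uniform law of $i$. By
\eqref{eq:psi} and Corollary~\ref{cor:mom},
\[
D_t\le Ce^{-2ct}D_0+C\int_0^te^{-2c(t-s)}(e^{-cs}D_0+\varrho_N)\,w(s)\,\dd s
\le C(e^{-ct}D_0+\varrho_N),
\]
because $\int_0^te^{-c(t-s)}w(s)\,\dd s\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After adding an independent uniform variable to $\cF_0$, we can choose
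$(\bar X_0^i)_i$ so that $D_0=\W_2^N(\cL(X_0),u_0^{\otimes N})$. Since
$\W_2^N(\cL(X_t),u_t^{\otimes N})\le D_t$, both estimates follow from
Proposition~\ref{prop:coupled}.
\end{proof}

\end{document}
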